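\documentclass[english]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{aspt}{Assumption}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ball}{\mathcal{B}^d}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bL}{\bm{\Lambda}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\ts}{\bm{\theta}^{\star}}
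\newcommand{\tb}{\overline{\bm{\theta}}}
\newcommand{\that}{\widehat{\bm{\theta}}}

\title{A Short Proof of Asymptotic Normality\\ for LinUCB on the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Estimators computed from bandit data need not be asymptotically normal. Fan, Tan and Wei (2025) showed that normality does hold for LinUCB on the unit ball, at the rate $(\beta^2T)^{-1/4}$, where $\beta$ is the exploration parameter. Their proof follows the eigenvalues and eigenvectors of the design matrix through four phases. We give a short proof that follows a single number, the Stein loss between the design matrix and its deterministic target. Comparing the chosen action with $2(d-1)$ deterministic test actions shows that this loss contracts. That one inequality gives the size, the isotropy and the orientation of the design together. The proof needs only two standard martingale results, and it extends the admissible range of $\beta$ from polylogarithmic to $o(\sqrt T)$.
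\end{abstract}

\tableofcontents

\section{Introduction}

A bandit algorithm chooses each measurement after seeing the earlier ones. Its design matrix is therefore correlated with the noise, and least squares can have a non-Gaussian limit. The classical remedy is to show that the design matrix is asymptotically deterministic \citep{lai1982}. For a given algorithm, this is usually the hard part.

We consider the linear bandit in which an action $\ba_t$ in the unit ball of $\R^d$ earns the reward
\begin{equation}\label{eq:model}
r_t=\langle\ba_t,\ts\rangle+\epsilon_t,\qquad \|\ts\|=1,
\end{equation}
and the actions are chosen by LinUCB \citep{li2010,abbasi2011} with exploration parameter $\beta$. Let $\that_T$ be the normalized ridge estimator, let $\sigma^2$ be the noise variance, and let the columns of $\bU$ be an orthonormal basis of $(\ts)^\perp$. The main theorem of \citet[Theorem~1]{fan2025} states that
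\begin{equation}\label{eq:clt}
\left(\frac{2\beta^2T}{d+1}\right)^{1/4}\bU^\top\big(\that_T-\ts\big)\xrightarrow{d}\mathcal N(0,\sigma^2\bI_{d-1})\qquad\text{as }T\to\infty,
\end{equation}
provided that
\begin{equation}\label{eq:range}
\beta\gg d^2\big(\sigma\sqrt{d+\log\log T}+1\big)\qquad\text{and}\qquad\beta=O(\mathrm{poly}\log T).
\end{equation}
The limit has a simple form, but its proof is long. This leads to our question:

\begin{center}
\emph{Can the limit be derived without following the spectrum of the design matrix over time?}
\end{center}

\subsection{Prior art}

The only proof of \eqref{eq:clt} that we know is that of \citet{fan2025}. It begins with a covering argument for a time-uniform bound on the estimation error. It then studies the maximizer of the UCB score in the moving eigenbasis of the design matrix, and updates that basis through the secular equation. Four phases establish in turn an eigengap, the order of the small eigenvalues, the alignment of the top eigenvector, and the common asymptotic value of the small eigenvalues. The theorem and the form of the limiting design are due to those authors. We use none of their intermediate results.

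Two later papers are close to ours. \citet{benyahmed2026} use a capped log-determinant potential to show that, under LinUCB on the ball, the smallest eigenvalue of the design is at least of order $\sqrt t$. Their bound allows any exploration parameter and extends to other curved action sets, but a lower bound of this kind does not identify the limit. \citet{liu2026} show that, for finitely many actions with reward gaps $O(T^{-1/2})$, LinUCB behaves like the algorithm of \citet{wynn1970} and \citet{fedorov1972} for D-optimal design. They deduce a central limit theorem at the rate $T^{-1/2}$. In their regime the reward differences are negligible beside the bonus. In ours the two have the same order, and the eigenvalues grow at two different rates.

\subsection{Our contributions}

\begin{itemize}
\item We prove \eqref{eq:clt} from one deterministic drift inequality (Proposition~\ref{prop:drift}). The proof never solves for the UCB maximizer. It needs no secular equation, eigengap, eigenvector perturbation or covering net. Its two external inputs, the self-normalized bound and the martingale central limit theorem, say nothing about how actions are chosen.
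\item The argument gives somewhat more (Theorem~\ref{thm:clt}). The upper condition in \eqref{eq:range} is relaxed to $\beta=o(\sqrt T)$, and the ridge estimator is shown to be asymptotically normal in all $d$ directions.
\end{itemize}

\subsection{Other related works}

\paragraph{Stability and inference for bandits.} For the stability of UCB with finitely many arms, see \citet{kalvit2021}, \citet{khamaru2024} and \citet{han2024}. \citet{banerjee2023} show that low regret on a curved action set forces the expected design to grow in every direction. \citet{shen2026} study inference under a directional form of stability.

\paragraph{Sources of the techniques.} Our potential $\tr\bM-\log\det\bM-d$ is the loss of \citet{james1961}. \citet{byrd1989} used trace minus log-determinant to analyze quasi-Newton updates. Bounding a maximal variance below by its average over a reference design is the basic step in the equivalence theorem of \citet{kiefer1960}. \citet{benyahmed2026} also average over two opposite perturbations, taken along the bottom eigenvector. The link between reward maximization with a variance bonus and D-optimal design appears in \citet{pronzato2000}. In the initial phase we measure progress by the reciprocal of the trace of the inverse design, as do \citet{guclu2026}. What we add is the use of the Stein loss against a moving target with two growth rates, and the proof that LinUCB contracts it.

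\subsection{Organization and notation}

\paragraph{Paper organization.} Section~\ref{sec:prelim} fixes the algorithm and the target design. Section~\ref{sec:main} states the theorems, and Section~\ref{sec:evolution} states the two deterministic facts behind them. Section~\ref{sec:conclusion} lists open questions. The appendices contain the complete proofs.

\paragraph{Notation.} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $\|\bv\|_{\bV}^2=\bv^\top\bV\bv$. The closed unit ball is $\ball$, and $\preceq$ is the positive semidefinite order. The relation $x\gg y$ means $x/y\to\infty$ as $T\to\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The LinUCB algorithm}

Fix a horizon $T$ and a deterministic $\beta=\beta(T)>0$. For $0\le t\le T$, define
\[
\bL_t=\bI_d+\sum_{s=1}^t\ba_s\ba_s^\top,\qquad
\tb_t=\bL_t^{-1}\sum_{s=1}^t\ba_sr_s,\qquad
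\that_t=\tb_t/\|\tb_t\|.
\]
If $\tb_t=0$, let $\that_t$ be any fixed point of $\ball$. In round $t+1$, LinUCB plays an action $\ba_{t+1}$ that maximizes
\[
\mathrm{UCB}_{t+1}(\ba)=\langle\ba,\that_t\rangle+\beta\|\ba\|_{\bL_t^{-1}},
\]
with ties broken by any measurable rule. This is Algorithm~1 of \citet{fan2025}, with each action identified with its feature vector. We put
\[
w_t=\|\ba_{t+1}\|_{\bL_t^{-1}},\qquad \bet_t=\sum_{s=1}^t\ba_s\epsilon_s .
\]
By \eqref{eq:model},
\begin{equation}\label{eq:error}
\tb_t-\ts=\bL_t^{-1}(\bet_t-\ts).
\end{equation}

\subsection{Stability and the target design}

We use a symmetric version of the stability condition of \citet{lai1982}.

\begin{defn}[Stability]
The design is stable with respect to deterministic positive definite matrices $\bS_T$ if $\bS_T^{-1/2}\bL_T\bS_T^{-1/2}\to\bI_d$ in probability.
\end{defn}

Fix any matrix $\bU=(\bu_1,\dots,\bu_{d-1})$ whose columns form an orthonormal basis of $(\ts)^\perp$. Our target at time $t\ge1$ is
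\begin{equation}\label{eq:target}
\bS_t=t\,\ts(\ts)^\top+\ell_t\,\bU\bU^\top,\qquad\text{where}\quad
\ell_t=\beta\sqrt{t/\kappa},\quad \kappa=\frac{d+1}{2}.
\end{equation}
The scaling factor in \eqref{eq:clt} is $\sqrt{\ell_T}$. Note that $\det\bS_t$ is proportional to $t^\kappa$. This is how the constant $(d+1)/2$ enters the proof.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

The assumptions are those of \citet{fan2025}, and they are in force throughout.

\begin{aspt}[Unit ball]\label{aspt:ball}
The action set in every round is $\ball$, where $d\ge2$, and $\|\ts\|=1$.
\end{aspt}

\begin{aspt}[Sub-Gaussian noise]\label{aspt:noise}
There is a filtration $(\cF_t)$ for which $\ba_t$ is $\cF_{t-1}$-measurable and $\epsilon_t$ is $\cF_t$-measurable. For some $\sigma>0$, all $t$ and all $s\in\R$,
\[
\E[\epsilon_t\mid\cF_{t-1}]=0,\qquad
\E[\epsilon_t^2\mid\cF_{t-1}]=\sigma^2,\qquad
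\E[e^{s\epsilon_t}\mid\cF_{t-1}]\le e^{\sigma^2s^2/2}.
\]
\end{aspt}

We abbreviate
\[
\gamma=\sigma\sqrt{d+\log\log T}+1,\qquad t_0=\lceil50d^2\beta^2\rceil .
\]

\subsection{Main theorems: asymptotic normality and confidence set}

As in \eqref{eq:clt}, limits are taken as $T\to\infty$ with $d$ and $\sigma$ fixed.

\begin{thm}[Asymptotic normality]\label{thm:clt}
Suppose that $\beta\gg\gamma$ and $\beta=o(\sqrt T)$. Then the design is stable with respect to \eqref{eq:target}, and
\begin{align}
\bS_T^{1/2}\big(\tb_T-\ts\big)&\xrightarrow{d}\mathcal N(0,\sigma^2\bI_d),\label{eq:clt-ridge}\\
\left(\frac{2\beta^2T}{d+1}\right)^{1/4}\bU^\top\big(\that_T-\ts\big)&\xrightarrow{d}\mathcal N(0,\sigma^2\bI_{d-1}).\label{eq:clt-proj}
\end{align}
\end{thm}

Condition \eqref{eq:range} implies both hypotheses, so this contains Theorem~1 of \citet{fan2025}. Their confidence set is valid in the same wider range.

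\begin{cor}[Confidence set]\label{cor:conf}
Under the hypotheses of Theorem~\ref{thm:clt}, let $\widehat\sigma^2$ be a consistent estimator of $\sigma^2$, and let $\chi^2_{d-1,1-\delta}$ be the $(1-\delta)$-quantile of $\chi^2_{d-1}$. Then
\[
\mathbb P\Big(\|\that_T-\ts\|^2\le\widehat\sigma^2\chi^2_{d-1,1-\delta}/\ell_T\Big)\to1-\delta .
\]
\end{cor}

\paragraph{The upper condition on $\beta$.} Stability implies $\tr\bL_T/\tr\bS_T\to1$ in probability. Since $\tr\bL_T\le T+d$ and $\tr\bS_T=T+(d-1)\ell_T$, this forces $\ell_T=o(T)$. So $\beta=o(\sqrt T)$ is also necessary for stability with respect to \eqref{eq:target}.

\subsection{Technical overview}

We measure the distance from the design to its target by
\begin{equation}\label{eq:potential}
\Psi_t=\tr\bM_t-\log\det\bM_t-d,\qquad\text{where}\quad\bM_t=\bS_t^{-1/2}\bL_t\bS_t^{-1/2}.
\end{equation}
This potential is nonnegative and vanishes only when $\bL_t=\bS_t$.

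\paragraph{A bounded potential keeps the noise small.} For general adaptive designs, an iterated-logarithm bound on the self-normalized error must also pay for the condition number of the design \citep{whitehouse2023}. We need the bound only while $\bL_t$ is comparable to the deterministic matrix $\bS_t$. There, a union bound over dyadic times suffices.

\begin{thm}[Estimation error]\label{thm:noise}
Let $T\ge3$. With probability at least $1-1/\log T$, the following holds for all $1\le t\le T$:
\[
\Psi_t\le10d^2\quad\Longrightarrow\quad\|\tb_t-\ts\|_{\bL_t}\le7d\gamma .
\]
\end{thm}

\paragraph{Small noise makes the potential contract.} Section~\ref{sec:evolution} shows that $\Psi_{t_0}\le10d^2$, and that $\Psi_t$ contracts up to a small error whenever $\|\tb_t-\ts\|_{\bL_t}$ is small compared with $\beta$. Induction on $t$ then gives the following bound.

\begin{thm}[Convergence of the design]\label{thm:design}
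There is a universal constant $C$ such that, if $\beta\ge210d\gamma$ and $T\ge t_0$, then with probability at least $1-1/\log T$,
\[
\big\|\bM_T^{1/2}-\bI_d\big\|_{\mathrm F}^2\le\Psi_T\le Cd^2\left(\frac\gamma\beta+\Big(\frac{t_0}{T}\Big)^{1/4}\right).
\]
\end{thm}

Under the hypotheses of Theorem~\ref{thm:clt} the right side tends to zero. The martingale central limit theorem then completes the proof.

\section{Non-asymptotic evolution of cumulative covariance}\label{sec:evolution}

Both propositions below hold for every realization of the noise. They assume that $\beta\ge1$ and $T\ge t_0$.

\paragraph{Phase I: initial exploration.} While the smallest eigenvalue is below $\beta^2/4$, the largest bonus exceeds twice the largest estimated reward. This forces exploration whatever the estimate is.

\begin{prop}\label{prop:initial}
We have $\Psi_{t_0}\le10d^2$, and $\bL_t\succeq(\beta^2/4)\bI_d$ for all $t_0\le t\le T$.
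\end{prop}

\paragraph{Phase II: contraction.} The rest of the run is governed by one inequality.

\begin{prop}\label{prop:drift}
Let $t_0\le t<T$, and suppose that $h$ satisfies
\begin{equation}\label{eq:h}
\max\left\{\frac{3\|\tb_t-\ts\|_{\bL_t}}{\beta},\ \frac4{\beta^2},\ \beta\sqrt{\frac dt}\right\}\le h\le\frac15 .
\end{equation}
Then
\begin{equation}\label{eq:drift}
\Psi_{t+1}\le\Big(1-\frac1{4t}\Big)\Psi_t+\frac{10\kappa h}{t}.
\end{equation}
\end{prop}

The reason is that the two terms of the potential match the two terms of the UCB score. By moving away from $\ts$, an action raises the trace in \eqref{eq:potential} by about a multiple of its regret. It also raises the log-determinant by $\log(1+w_t^2)$, which grows with its bonus. LinUCB maximizes bonus minus regret, up to estimation error. We can therefore bound the increment of $\Psi_t$ through the score of any test action. We choose test actions whose average outer product is, up to normalization, the time derivative of $\bS_t$.

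\section{Conclusion and future work}\label{sec:conclusion}

On the unit ball, LinUCB acts as a descent method for the Stein loss to the target \eqref{eq:target}, and this fact yields the central limit theorem of \citet{fan2025}. We have not optimized the finite-sample bound in Theorem~\ref{thm:design}. Those authors also state sharper finite-sample rates for the eigenvalues and the top eigenvector, which the limit theorem does not need and which we do not reprove.

Two questions remain. The first is whether $\beta\to\infty$ can replace $\beta\gg\gamma$; the factor $\sqrt{\log\log T}$ enters only through the union bound in Theorem~\ref{thm:noise}. The second is whether a target adapted to the curvature at the optimal action gives the same contraction on other smooth convex bodies.

\appendix

\section{Technical preparations}

\paragraph{The potential.} If $m_1,\dots,m_d$ are the eigenvalues of $\bM_t$, then
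\[
\Psi_t=\sum_{i=1}^df(m_i),\qquad f(m)=m-1-\log m .
\]
From $\log m\le2(\sqrt m-1)$ we get $f(m)\ge(\sqrt m-1)^2$. From $\log m\le m/2$ and $m>0$ we get $|\log m|\le f(m)+1$. Hence
\begin{equation}\label{eq:coercive}
\big\|\bM_t^{1/2}-\bI_d\big\|_{\mathrm F}^2\le\Psi_t,\qquad
e^{-\Psi_t-1}\bS_t\preceq\bL_t\preceq e^{\Psi_t+1}\bS_t .
\end{equation}

\paragraph{Two standard results.}

\begin{lem}[{\citealp[Theorem~1]{abbasi2011}}]\label{lem:selfnorm}
Let Assumption~\ref{aspt:noise} hold. Fix $\delta\in(0,1)$ and a deterministic positive definite matrix $\bV$, and put $\overline{\bV}_t=\bV+\sum_{s\le t}\ba_s\ba_s^\top$. With probability at least $1-\delta$, for all $t\le T$,
\[
\|\bet_t\|^2_{\overline{\bV}_t^{-1}}\le\sigma^2\left(\log\frac{\det\overline{\bV}_t}{\det\bV}+2\log\frac1\delta\right).
\]
\end{lem}

\begin{lem}[{\citealp[Chapter~VIII, Theorem~1]{pollard1984}}]\label{lem:mclt}
For each $T$, let $(X_{T,t})_{t\le T}$ be square-integrable martingale differences, and let $\E_{t-1}$ denote conditional expectation in their filtration. Suppose that, in probability,
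\[
\sum_t\E_{t-1}X_{T,t}^2\to\sigma^2\qquad\text{and}\qquad
\sum_t\E_{t-1}\big[X_{T,t}^2\mathbf 1\{|X_{T,t}|>x\}\big]\to0\quad\text{for each }x>0,
\]
where $\sigma^2>0$ is a constant. Then $\sum_tX_{T,t}\xrightarrow{d}\mathcal N(0,\sigma^2)$.
\end{lem}

\section{Proof of Theorem~\ref{thm:clt} and Corollary~\ref{cor:conf}}

Theorem~\ref{thm:design} applies for all large $T$ and gives $\bM_T\to\bI_d$ in probability, which is stability. Also $\|\bS_T^{-1}\|\to0$.

Fix a unit vector $\bv$ and put $c_t=\bv^\top\bS_T^{-1/2}\ba_t$. These coefficients are predictable, and
\[
\max_{t\le T}c_t^2\le\|\bS_T^{-1}\|\to0,\qquad
\sum_{t\le T}c_t^2=\bv^\top(\bM_T-\bS_T^{-1})\bv\to1\quad\text{in probability}.
\]
Since $x^4\le24\cosh x$, Assumption~\ref{aspt:noise} gives $\E[\epsilon_t^4\mid\cF_{t-1}]\le40\sigma^4$. The sum of the conditional variances of $X_{T,t}=c_t\epsilon_t$ thus tends to $\sigma^2$, and the sum of their conditional fourth moments tends to $0$, both in probability. The latter implies the second condition of Lemma~\ref{lem:mclt}. By that lemma and the Cram\'er--Wold device, $\bS_T^{-1/2}\bet_T\xrightarrow{d}\mathcal N(0,\sigma^2\bI_d)$. By \eqref{eq:error},
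\[
\bS_T^{1/2}\big(\tb_T-\ts\big)=\bM_T^{-1}\big(\bS_T^{-1/2}\bet_T-\bS_T^{-1/2}\ts\big),
\]
so Slutsky's lemma gives \eqref{eq:clt-ridge}. In particular $\tb_T\to\ts$ in probability. Since $\bU^\top\ts=0$ and $\bU^\top\bS_T^{1/2}=\sqrt{\ell_T}\,\bU^\top$, whenever $\tb_T\ne0$ we have
\[
\sqrt{\ell_T}\,\bU^\top\big(\that_T-\ts\big)=\bU^\top\bS_T^{1/2}\big(\tb_T-\ts\big)\big/\|\tb_T\| .
\]
This gives \eqref{eq:clt-proj}. Corollary~\ref{cor:conf} follows because, on the same event,
\[
\|\bU^\top(\that_T-\ts)\|^2=\frac{1+\langle\that_T,\ts\rangle}{2}\,\|\that_T-\ts\|^2,
\]
and the fraction tends to $1$ in probability.\qed

\section{Proof of Theorem~\ref{thm:noise}}

Put $R=\exp(10d^2+1)$. For each integer $0\le k\le\log_2T$, apply Lemma~\ref{lem:selfnorm} with $\bV=\bS_{2^k}/R$ and $\delta=1/(3\log^2T)$. There are at most $3\log T$ values of $k$, so all these bounds hold together with probability at least $1-1/\log T$.

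On this event, suppose that $\Psi_t\le10d^2$, and take the $k$ with $2^k\le t<2^{k+1}$. Then $\bS_{2^k}\preceq\bS_t\preceq2\bS_{2^k}$, so \eqref{eq:coercive} gives $\bV\preceq\bL_t\preceq2R^2\bV$. Hence $\overline{\bV}_t\preceq2\bL_t\preceq4R^2\bV$, and
\[
\|\bet_t\|^2_{\bL_t^{-1}}\le2\|\bet_t\|^2_{\overline{\bV}_t^{-1}}
\le2\sigma^2\Big(d\log(4R^2)+2\log(3\log^2T)\Big)
\le49\sigma^2d^2(d+\log\log T).
\]
By \eqref{eq:error} and $\bL_t\succeq\bI_d$, we get $\|\tb_t-\ts\|_{\bL_t}\le\|\bet_t\|_{\bL_t^{-1}}+1\le7d\gamma$.\qed

\section{Proof of Theorem~\ref{thm:design}}

\subsection{Analysis of Phase I (proof of Proposition~\ref{prop:initial})}

Let $\lambda_t$ be the smallest eigenvalue of $\bL_t$, which is nondecreasing in $t$. Let $\tau_t=\tr\bL_t^{-1}$, so that $1/\lambda_t\le\tau_t\le d/\lambda_t$.

Suppose that $\lambda_{t_0}<\beta^2/4$, and let $t<t_0$. Compare $\ba_{t+1}$ with a unit eigenvector for $\lambda_t$, signed so that its estimated reward is nonnegative. This gives $1+\beta w_t\ge\beta/\sqrt{\lambda_t}$, and hence $w_t^2\ge1/(4\lambda_t)\ge\tau_t/(4d)$. Since $w_t\le1$ and $w_t^2\le\|\bL_t^{-1}\ba_{t+1}\|$, the Sherman--Morrison formula gives
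\[
\tau_t-\tau_{t+1}=\frac{\|\bL_t^{-1}\ba_{t+1}\|^2}{1+w_t^2}\ge\frac{w_t^4}{2}\ge\frac{\tau_t^2}{32d^2}\ge\frac{\tau_t\tau_{t+1}}{32d^2}.
\]
So $1/\tau_t$ grows by at least $1/(32d^2)$ in each round. Then $\lambda_{t_0}\ge1/\tau_{t_0}\ge t_0/(32d^2)>\beta^2/4$, a contradiction. This proves the bound on $\bL_t$.

Next, $10\beta^2\bI_d\preceq\bS_{t_0}\preceq51d^2\beta^2\bI_d$ and $\tr\bL_{t_0}\le d+t_0\le52d^2\beta^2$. Therefore $\tr\bM_{t_0}\le6d^2$ and $-\log\det\bM_{t_0}\le d\log(204d^2)\le4d^2$.\qed

\subsection{Analysis of Phase II (proof of Proposition~\ref{prop:drift})}

Write $\ba=\ba_{t+1}$, let $\Delta=1-\langle\ba,\ts\rangle$ be its regret, and put $W=\sqrt t\,w_t$. Define
\[
\bG=\ts(\ts)^\top+\tfrac12\bU\bU^\top,\qquad A=\tr(\bG\bM_t),\qquad B=\tr(\bG\bM_t^{-1}).
\]
The matrix $\bG$ records the growth exponents of $\bS_t$. It commutes with $\bS_t$, and $\tr\bG=\kappa$.

\paragraph{Step 1: the increment of the potential.} We have $\det\bL_{t+1}=(1+w_t^2)\det\bL_t$ and $\det\bS_t\propto t^\kappa$. Therefore
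\[
\Psi_{t+1}-\Psi_t=-\tr\big((\bS_t^{-1}-\bS_{t+1}^{-1})\bL_t\big)+\ba^\top\bS_{t+1}^{-1}\ba+\kappa\log(1+1/t)-\log(1+w_t^2).
\]
We bound the terms as follows.
\begin{itemize}
\item From $\sqrt{1-x}\le1-x/2$ we get $\bS_t^{-1}-\bS_{t+1}^{-1}\succeq\bG\bS_t^{-1}/(t+1)$. As $1/(t+1)\le h$, the trace is at least $A/(t+1)\ge(1-h)A/t$.
\item Since $\|\bU^\top\ba\|^2\le1-\langle\ba,\ts\rangle^2\le2\Delta$, we have $\ba^\top\bS_{t+1}^{-1}\ba\le1/t+2\Delta/\ell_t$.
\item Proposition~\ref{prop:initial} gives $w_t^2\le4/\beta^2\le h$, so $\log(1+w_t^2)\ge(1-h)w_t^2$.
\end{itemize}
Together with $\log(1+1/t)\le1/t$, these give
\begin{equation}\label{eq:increment}
t(\Psi_{t+1}-\Psi_t)\le\kappa+1+\frac{2t}{\ell_t}\Delta-(1-h)(A+W^2).
\end{equation}

\paragraph{Step 2: comparison with a test action.} Put $N=\|\tb_t\|$. By Proposition~\ref{prop:initial} and \eqref{eq:h},
\[
|N-1|\le\|\tb_t-\ts\|\le\frac2\beta\|\tb_t-\ts\|_{\bL_t}\le\frac{2h}3,\qquad
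|\langle\bb,\tb_t-\ts\rangle|\le\frac h3\,\beta\|\bb\|_{\bL_t^{-1}}\quad\text{for all }\bb .
\]
In particular $N>0$, so $\ba$ maximizes $N\cdot\mathrm{UCB}_{t+1}(\bb)=\langle\bb,\tb_t\rangle+N\beta\|\bb\|_{\bL_t^{-1}}$ over $\ball$. This function differs from $\langle\bb,\ts\rangle+\beta\|\bb\|_{\bL_t^{-1}}$ by at most $h\beta\|\bb\|_{\bL_t^{-1}}$. Hence, for every $\bb\in\ball$,
\begin{equation}\label{eq:compare}
\Delta\le1-\langle\bb,\ts\rangle+(1+h)\beta w_t-(1-h)\beta\|\bb\|_{\bL_t^{-1}}.
\end{equation}

Let $\rho^2=(\kappa-1)\ell_t/t$, and note that $\rho^2\le\beta\sqrt{d/t}\le h$. Over the $2(d-1)$ vectors $\bz=\ts\pm\rho\bu_j$, the average of $\bz\bz^\top$ is
\[
\ts(\ts)^\top+\frac{\ell_t}{2t}\bU\bU^\top=\frac{\bG\bS_t}{t}.
\]
So one of these vectors has $\|\bz\|^2_{\bL_t^{-1}}\ge\tr(\bG\bS_t\bL_t^{-1})/t=B/t$. Take $\bb=\bz/\sqrt{1+\rho^2}$ for this $\bz$. Since $(1+\rho^2)^{-1/2}\ge1-\rho^2/2\ge1-h$, we have $1-\langle\bb,\ts\rangle\le\rho^2/2$ and $\|\bb\|_{\bL_t^{-1}}\ge(1-h)\sqrt{B/t}$. Insert these into \eqref{eq:compare} and multiply by $2t/\ell_t=2\sqrt{\kappa t}/\beta$ to get
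\begin{equation}\label{eq:regret}
\frac{2t}{\ell_t}\Delta\le\kappa-1+2(1+h)\sqrt\kappa\,W-2(1-2h)\sqrt{\kappa B}.
\end{equation}

\paragraph{Step 3: recovering the potential.} Take a spectral decomposition $\bM_t=\sum_im_i\bv_i\bv_i^\top$ and put $g_i=\bv_i^\top\bG\bv_i$. Then $g_i\ge1/2$ and $\sum_ig_i=\kappa$, while $A=\sum_ig_im_i$ and $B=\sum_ig_i/m_i$. By Cauchy--Schwarz and the inequality $m^{-1/2}\ge1-\frac12\log m$,
\begin{equation}\label{eq:convex}
A+2\sqrt{\kappa B}\ge\sum_ig_i\big(m_i+2m_i^{-1/2}\big)\ge\sum_ig_i\big(3+f(m_i)\big)\ge3\kappa+\frac{\Psi_t}{2}.
\end{equation}
Substituting \eqref{eq:regret} into \eqref{eq:increment} gives
\[
t(\Psi_{t+1}-\Psi_t)\le2\kappa+\Big[2(1+h)\sqrt\kappa\,W-(1-h)W^2\Big]-(1-2h)\big(A+2\sqrt{\kappa B}\big).
\]
The maximum of the bracket over $W$ is $\kappa(1+h)^2/(1-h)$, which is at most $(1+4h)\kappa$ for $h\le1/5$. By \eqref{eq:convex},
\[
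t(\Psi_{t+1}-\Psi_t)\le(3+4h)\kappa-(1-2h)\Big(3\kappa+\frac{\Psi_t}{2}\Big)\le10\kappa h-\frac{\Psi_t}{4}.
\]
This is \eqref{eq:drift}.\qed

\subsection{The induction}

Work on the event of Theorem~\ref{thm:noise}, and put
\[
h_t=\frac{21d\gamma}{\beta}+\beta\sqrt{\frac dt}.
\]
For $t\ge t_0$, each of the two terms is at most $1/10$. Proposition~\ref{prop:initial} gives $\Psi_{t_0}\le10d^2$. Suppose that $\Psi_t\le10d^2$ for some $t_0\le t<T$. By Theorem~\ref{thm:noise}, condition \eqref{eq:h} holds with $h=h_t$, and hence so does \eqref{eq:drift}. Since $10\kappa h_t\le2\kappa\le10d^2/4$, it follows that $\Psi_{t+1}\le10d^2$. By induction, \eqref{eq:drift} holds with $h=h_t$ for all $t_0\le t<T$.

Multiply \eqref{eq:drift} by $(t+1)^{1/4}$, which is at most $t^{1/4}(1+\frac1{4t})$. Since $\kappa\le d$, we get
\[
(t+1)^{1/4}\Psi_{t+1}\le t^{1/4}\Psi_t+20d\,t^{-3/4}h_t .
\]
Sum over $t_0\le t<T$, using $\sum_{t<T}t^{-3/4}\le4T^{1/4}$, $\sum_{t\ge t_0}t^{-5/4}\le5t_0^{-1/4}$ and $\beta\sqrt d\le\sqrt{t_0}$. The result is
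\[
T^{1/4}\Psi_T\le(10d^2+100d)\,t_0^{1/4}+1680\,d^2\,\frac\gamma\beta\,T^{1/4}.
\]
Together with \eqref{eq:coercive}, this proves Theorem~\ref{thm:design}.\qed

\end{document}
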